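\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\w}{\widetilde}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[The Chebotarev invariant]{An elementary proof of the Lucchini--Tracey bounds for the Chebotarev invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ is the average number of random elements that must be drawn from a finite group $G$ before they generate it invariably. Lucchini and Tracey proved that $C(G)\le(1+\epsilon)\sqrt{|G|}+c_\epsilon$ for every $\epsilon>0$, and that soluble groups satisfy $C(G)\le\frac53\sqrt{|G|}$, with equality only for $C_2\times C_2$. We give short, self-contained proofs of both statements by counting fixed points. They need no crowns, cohomology or computer calculation, and they do not depend on the classification of finite simple groups.
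\end{abstract}

\maketitle

\section{Introduction}
Elements $x_1,\dots,x_k$ of a finite group $G$ \emph{invariably generate} $G$ if they generate it however each of them is replaced by a conjugate \cite{dixon,ig}. Draw $x_1,x_2,\dots$ independently and uniformly from $G$, and let $\tau$ be the least $k$ for which $x_1,\dots,x_k$ have this property. The \emph{Chebotarev invariant} is the expectation $C(G):=\E\tau$.

Kowalski and Zywina \cite{kz} showed that $C(G)\sim\sqrt{|G|}$ for the groups $\mathrm{AGL}(1,q)$, and conjectured that $C(G)=O(\sqrt{|G|})$ in general. Kantor, Lubotzky and Shalev \cite{ig} obtained $O(\sqrt{|G|\log|G|})$, and Lucchini \cite{luc} proved the conjecture. (Our $\log$ has base $2$, and $\ln$ is the natural logarithm.) Lucchini and Tracey then found the sharp constants.

\begin{thm}[{\cite[Theorem 1]{lt}}]\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item For each $\epsilon>0$ there is a constant $c_\epsilon$ such that every finite group $G$ satisfies $C(G)\le(1+\epsilon)\sqrt{|G|}+c_\epsilon$.
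\item Every finite soluble group $G$ satisfies $C(G)\le\frac53\sqrt{|G|}$. Equality holds precisely when $G\cong C_2\times C_2$.
\end{enumerate}
\end{thm}

The arguments of \cite{luc,lt} are built on crowns and a cohomological criterion for invariable generation. They call on the classification of finite simple groups to bound first cohomology groups, proportions of derangements \cite{fg} and numbers of maximal subgroups \cite{lps}. In \cite{lt}, Part (i) also uses the list of transitive linear groups, and Part (ii) a computation in {\sc Magma}.

Here we prove Theorem \ref{main} using only the material of a first course in group theory. We know of no earlier classification-free proof even of the Kowalski--Zywina conjecture. For a maximal subgroup $M$ of $G$, let $\delta(M)$ be the proportion of elements of $G$ that lie in no conjugate of $M$. Part (i) follows by a union bound from the next result, which says that only one conjugacy class of maximal subgroups can be hard to escape.

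\begin{thm}\label{unique}
Let $G$ be a finite group of order at least $2^{400}$, and put $L:=2^{\frac15\sqrt{\log|G|}}$. Then all maximal subgroups $M$ of $G$ with $\delta(M)\le L/\sqrt{|G|}$ are conjugate.
\end{thm}

Part (ii) has a similar explanation. Once elements of a soluble group generate it invariably modulo a minimal normal subgroup, at most one class of maximal subgroups is left to escape. We deduce this from a theorem of Ore \cite{ore}, whose short proof is included.

Several ingredients come from earlier work. The union bound over maximal subgroups, combined with the Cameron--Cohen inequality \cite{cc}, is the method of \cite{ig}. So is the observation that one nontrivial element of an abelian chief factor escapes all its complements at once. The induction in Part (ii) has the same form as in \cite{lt}, with a different estimate for the inductive step. For affine groups, the set $A$ of Section \ref{der} consists of the linear maps that fix a nonzero vector, and its size is already important in \cite{luc,lt,lt2,gar}. The closest result to Theorem \ref{unique} is due to Garzoni \cite{gar}: a transitive group of large degree $n$ is either primitive and Frobenius, or has a proportion at least $1/(2\sqrt n)$ of derangements. That theorem depends on the classification, and we do not use it. Our main new step, Proposition \ref{key}, is a much weaker substitute that can be proved in two paragraphs.

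Section \ref{der} collects the basic facts on derangements, and Section \ref{prim} contains the proof of Theorem \ref{unique}. The two parts of Theorem \ref{main} are proved in Sections \ref{one} and \ref{two}.

\section{Derangements in finite groups}\label{der}
All groups are finite. A \emph{derangement} for an action is an element with no fixed point. If $M$ is a maximal subgroup of $G$ and $\w M$ is the union of its conjugates, then $G\setminus\w M$ is the set of derangements on the cosets of $M$.

Elements fail to generate $G$ invariably exactly when they all lie in $\w M$ for some maximal subgroup $M$. So if $\tau_M$ is the first index $i$ with $x_i\notin\w M$, then
\begin{equation}\label{max}
\tau=\max_M\tau_M,\qquad P(\tau_M>k)=(1-\delta(M))^k,\qquad \E\tau_M=\frac1{\delta(M)}.
\end{equation}
The variable $\tau_M$ depends only on the conjugacy class of $M$.

For a transitive permutation group $G$ of degree $n\ge2$ we use the following notation. The stabiliser of a chosen point $\omega$ is $M$, the proportion of derangements is $\delta$, and $f(x)$ is the number of fixed points of $x$. We also put
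$$m:=|M|,\qquad A:=\{x\in M: f(x)\ge2\},\qquad a:=|A|.$$
The set $A$ is the union of the two-point stabilisers $M_\alpha$ with $\alpha\ne\omega$, and is invariant under conjugation by $M$. The condition $a=1$ means that only the identity fixes two points.

The first inequality below is that of Cameron and Cohen \cite{cc}, with the proof given in \cite{serre}. The others are routine counts; compare \cite{bs} and \cite[Section 3]{gar}.

\begin{lemma}\label{count}
With this notation, $\delta\ge 1/n$, $\ \delta\ge(n-1)/|G|$ and $\delta\ge a/(2m)$.
\end{lemma}
\begin{proof}
By the orbit-counting lemma, $f$ has mean $1$, and $f^2$ has mean at least $2$. Hence $(f-1)(f-n)$ has mean at least $1$. This function equals $n$ on derangements and is at most $0$ elsewhere, so $n\delta\ge1$.

Since $f-1$ has mean $0$, we also have
$$\delta|G|=\sum_{f(x)\ge2}(f(x)-1).$$
The identity contributes $n-1$ to this sum. Moreover, the sum is at least $\frac12\sum_{f(x)\ge2}f(x)=na/2$, because each point is fixed by exactly $a$ elements with $f(x)\ge2$. As $|G|=nm$, the lemma follows.
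\end{proof}

\begin{cor}\label{wait}
If $M$ is a maximal subgroup of index $n$ in a group $G$, then
$$\frac1{\delta(M)}\le\min\left\{n,\frac{|G|}{n-1}\right\}\le\sqrt{|G|}+1.$$
\end{cor}
\begin{proof}
Apply Lemma \ref{count} to the group induced on the cosets of $M$, whose order is at most $|G|$. For the second inequality, note that $n>\sqrt{|G|}+1$ implies $|G|/(n-1)<\sqrt{|G|}$.
\end{proof}

\section{Primitive groups with few derangements}\label{prim}
We now work towards Theorem \ref{unique}. If $\delta$ is not much larger than $1/\sqrt{|G|}$, then Lemma \ref{count} forces both $a$ and $n/m$ to be small. In a large primitive group this can happen only when $a=1$.

\begin{prop}\label{key}
Let $G$ be a primitive permutation group, with the notation of Section \ref{der}. If $a>1$, then
$$n\le\left(\frac{na^3}{m}\right)^{1+\log a}.$$
\end{prop}
\begin{proof}
We first bound the class size of an element $x\in A$. Its $M$-conjugates lie in $A$, so $|C_M(x)|\ge m/a$. Let $\alpha\ne\omega$ be a point fixed by $x$. As $|M_\alpha|\le a$, the orbit of $\alpha$ under $C_M(x)$ has at least $m/a^2$ points, and $x$ fixes all of them. Thus $f(x)\ge m/a^2$. Counting the pairs formed by a conjugate of $x$ and one of its fixed points gives
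$$|x^G|\,f(x)=n\,|x^G\cap M|\le na,$$
since $x^G\cap M\subseteq A$. Therefore
\begin{equation}\label{class}
|G:C_G(x)|\le na^3/m\qquad\text{for all }x\in A.
\end{equation}

Now choose $\beta\ne\omega$ so that $B:=M_\beta$ is as large as possible, and write $\beta=\omega^g$. Suppose that $B=A$. The set $A^g$ consists of all elements fixing $\beta$ and some other point, so it contains $B$, and hence $B^g=B$. Then $B$ is normalised by $\langle M,g\rangle=G$. A normal subgroup fixing a point is trivial, and this contradicts $a>1$. So there is an element $y\in A\setminus B$. By the choice of $B$, the only point fixed by $\langle B,y\rangle$ is $\omega$. The centraliser of $\langle B,y\rangle$ therefore fixes $\omega$, and has index at least $n$ in $G$. On the other hand, $B$ can be generated by at most $\log|B|\le\log a$ elements, so $\langle B,y\rangle$ is generated by at most $1+\log a$ elements of $A$. By (\ref{class}), the intersection of their centralisers has index at most $(na^3/m)^{1+\log a}$.
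\end{proof}

The next lemma deals with the case $a=1$. It is a standard consequence of the theory of Frobenius groups, but a direct count is just as quick.

\begin{lemma}\label{frob}
Let $M_1$ and $M_2$ be maximal subgroups of $G$, with coset spaces $\Omega_1$ and $\Omega_2$. If every nonidentity element of $G$ fixes at most one point of each $\Omega_i$, then $M_1$ and $M_2$ are conjugate.
\end{lemma}
\begin{proof}
A nonidentity element fixes at most one point of $\Omega_1\times\Omega_2$. Hence, for an orbit on this product with point stabiliser $J$, the nonidentity elements fixing some point of the orbit number
$$|G:J|(|J|-1)=|G|-|G:J|.$$
This is at least $|G|/2$ if $J\ne1$. Different orbits give disjoint subsets of $G\setminus\{1\}$, so at most one orbit has nontrivial stabilisers.

Let $J$ be a point stabiliser of largest order. Replacing the $M_i$ by conjugates, we may take $J=M_1\cap M_2$. By the above there are exactly $|G:J|-1$ derangements on $\Omega_1\times\Omega_2$, and the same count gives $|\Omega_i|-1$ derangements on $\Omega_i$. A derangement on the product is a derangement on one of the factors. So if, say, $|\Omega_1|\ge|\Omega_2|$, then
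$$|G:J|\le|\Omega_1|+|\Omega_2|-1<2|G:M_1|.$$
Thus $M_1=J\le M_2$, and maximality gives $M_1=M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Put $\ell:=\log L$, so that $\log|G|=25\ell^2$ and $\ell\ge4$. Let $M$ be a maximal subgroup with $\delta:=\delta(M)\le L/\sqrt{|G|}$, and let $K$ be its core. Let $n$, $m$ and $a$ refer to the primitive group $G/K$ on the cosets of $M$, so that $|G|=nm|K|$. From $1/n\le\delta$ and $a/m\le2\delta$ we get
\begin{equation}\label{three}
n\ge\frac{\sqrt{|G|}}L,\qquad a|K|=\frac{a|G|}{nm}\le2L^2,\qquad \frac{na^2}m\le4\delta^2nm\le4L^2.
\end{equation}
If $a>1$, then Proposition \ref{key} yields $\sqrt{|G|}/L\le(8L^4)^{2+2\ell}$. Taking logarithms gives $\frac{25}2\ell^2\le8\ell^2+15\ell+6$, which is false for $\ell\ge4$. Hence $a=1$.

Let $M'$ be another maximal subgroup with $\delta(M')\le L/\sqrt{|G|}$, and let $K'$ be its core. Applying (\ref{three}) to both subgroups, we find that
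$$|K'|\le2L^2<\sqrt{|G|}/L\le|G:M|.$$
So $K'M\ne G$, which forces $K'\le M$ and then $K'\le K$. By symmetry $K'=K$. Both actions of $G/K$ have $a=1$, so $M$ and $M'$ are conjugate by Lemma \ref{frob}.
\end{proof}

\section{Proof of Theorem \ref{main} Part (i)}\label{one}
Once the exceptional class has been set aside, the trivial bound on the number of subgroups is enough.

\begin{proof}[Proof of Theorem \ref{main} Part (i)]
Suppose that $|G|\ge2^{400}$, and put $\eta:=L/\sqrt{|G|}<1$. Let $\tau'$ be the maximum of $\tau_M$ over the maximal subgroups with $\delta(M)\le\eta$, and let $\tau''$ be the maximum over the others; an empty maximum is $0$. Then $\tau\le\tau'+\tau''$ by (\ref{max}), and $\E\tau'\le\sqrt{|G|}+1$ by Theorem \ref{unique} and Corollary \ref{wait}.

Every subgroup of $G$ can be generated by $\lfloor\log|G|\rfloor$ elements, so there are at most $s:=|G|^{\log|G|}$ subgroups. Hence $P(\tau''>k)\le s(1-\eta)^k$. For $k_0:=\lceil(\ln s)/\eta\rceil$ we have $s(1-\eta)^{k_0}\le1$, and so
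$$\E\tau''=\sum_{k\ge0}P(\tau''>k)\le k_0+\frac1\eta\le\frac{(\log|G|)^2+2}{\eta}.$$
Altogether,
$$C(G)\le\left(1+\frac{(\log|G|)^2+2}{2^{\frac15\sqrt{\log|G|}}}\right)\sqrt{|G|}+1.$$
The fraction tends to $0$ as $|G|\to\infty$. Thus $C(G)\le(1+\epsilon)\sqrt{|G|}+1$ for all but finitely many groups, and we choose $c_\epsilon\ge1$ large enough to cover these.
\end{proof}

\section{Proof of Theorem \ref{main} Part (ii)}\label{two}
We shall compare $C(G)$ with $C(G/N)$, where $N$ is a minimal normal subgroup of the soluble group $G$. Recall that $N$ is abelian, and so is complemented by every maximal subgroup not containing it. We begin with Ore's theorem and its usual proof.

\begin{lemma}[Ore \cite{ore}]\label{ore}
Two maximal subgroups $M_1$ and $M_2$ of a soluble group $G$ are either conjugate or satisfy $M_1M_2=G$.
\end{lemma}
\begin{proof}
If the core of one is not contained in the other, then $M_1M_2=G$. Otherwise the cores are equal, and we may assume that they are trivial. Both $M_i$ then complement a minimal normal subgroup $N$. If $N=G$, both are trivial. If not, take a minimal normal subgroup $Y/N$ of $G/N$; it is a $q$-group for some prime $q$. The group $Q_i:=Y\cap M_i\cong Y/N$ is nontrivial and normal in $M_i$, so $N_G(Q_i)=M_i$. Thus $Q_i$ is a self-normalising $q$-subgroup of $Y$, and hence a Sylow subgroup of $Y$. So $Q_1$ and $Q_2$ are conjugate, and so are their normalisers.
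\end{proof}

\begin{prop}\label{step}
Let $N$ be a minimal normal subgroup of a soluble group $G$, of order $v$ and index $g>1$. Then $C(G)\le C(G/N)+b(v,g)$, where
$$b(v,g):=\frac{v(g-1)}{vg-1}\,\min\left\{v,\frac{vg}{v-1}\right\}<v.$$
\end{prop}
\begin{proof}
Let $\sigma$ be the least $k$ for which the images of $x_1,\dots,x_k$ invariably generate $G/N$, so that $\E\sigma=C(G/N)$. Say that a maximal subgroup $M$ \emph{survives} if $x_1,\dots,x_\sigma\in\w M$. A surviving subgroup does not contain $N$, so it complements $N$ and has index $v$.

We claim that all surviving subgroups are conjugate. Suppose that $M_1$ and $M_2$ survive and are not conjugate. By Lemma \ref{ore}, $J:=M_1\cap M_2$ has index $v^2$, so $G$ is transitive on the product of the two coset spaces. Each of $x_1,\dots,x_\sigma$ fixes a point of this product, and therefore has a conjugate in $J$. But $JN$ has index $v>1$ in $G$, contrary to the definition of $\sigma$.

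Condition on $\sigma$ and on $x_1,\dots,x_\sigma$. The later terms are still independent and uniform. If no subgroup survives, then $\tau=\sigma$. If $M$ survives, then $\tau=\tau_M$ by the claim, so the conditional mean of $\tau-\sigma$ is $1/\delta(M)$. By Corollary \ref{wait}, this is at most $\min\{v,vg/(v-1)\}$.

Finally, the first nonidentity term of the sequence is uniformly distributed on $G\setminus\{1\}$, and it appears by time $\sigma$ because $g>1$. If it lies in $N$, then it lies in no complement of $N$, and no subgroup survives. So the probability that some subgroup survives is at most $(vg-v)/(vg-1)$. It follows that $\E(\tau-\sigma)\le b(v,g)$.
\end{proof}

The rest is arithmetic. The next lemma provides the inductive step, and the one after it the base of the induction.

\begin{lemma}\label{num}
If $v,g\ge2$ are integers with $vg\ge15$, then $b(v,g)<\frac53(\sqrt v-1)\sqrt g$.
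\end{lemma}
\begin{proof}
Fix $v$. We have
$$\frac{b(v,g)}{\sqrt g}=\begin{cases}
\dfrac{v^2}{v-1}\cdot\dfrac{g-1}{vg-1}\cdot\sqrt g&\text{if }g\le v-1,\\[3mm]
v^2\cdot\dfrac g{vg-1}\cdot\dfrac{g-1}{g^{3/2}}&\text{if }g\ge v-1.
\end{cases}$$
Factor by factor, the first expression increases with $g$, and the second decreases for $g\ge3$. For $v\ge5$ the maximum is therefore at $g=v-1$, where
$$b(v,v-1)=\frac{v^3-2v^2}{v^2-v-1}<v-1.$$
So it suffices that $\sqrt{v-1}\le\frac53(\sqrt v-1)$. This is equivalent to $\sqrt v\ge17/8$, which holds for $v\ge5$.

For $v=2,3,4$ the least admissible values of $g$ are $8,5,4$. They lie in the decreasing range, so only they need to be checked. The values of $b$ are $\frac{28}{15}$, $\frac{18}7$ and $\frac{16}5$, while the right-hand sides exceed $1.9$, $2.7$ and $3.3$ respectively.
\end{proof}

\begin{lemma}\label{small}
Part (ii) of Theorem \ref{main} holds when $|G|\le14$.
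\end{lemma}
\begin{proof}
The trivial group is clear, and $C(C_p)=p/(p-1)\le2<\frac53\sqrt2$ for every prime $p$.

In a $2$-group all maximal subgroups are normal, so invariable generation is the same as generation of the Frattini quotient $C_2^d$. Waiting for the span to grow one dimension at a time gives the familiar formula $C(G)=\sum_{i=0}^{d-1}2^d/(2^d-2^i)$. For $d=1,2,3$ its values are $2$, $\frac{10}3$ and $\frac{94}{21}$. Since $\frac{10}3=\frac53\sqrt4$ and $\frac{94}{21}<\frac53\sqrt8$, this settles orders $4$ and $8$, with equality exactly for $C_2\times C_2$.

For the remaining orders we use Proposition \ref{step}. If $|G|=2p$ with $p$ an odd prime, then
$$C(G)\le2+b(p,2)\le2+\tfrac35\cdot3=\tfrac{19}5<\tfrac53\sqrt6.$$
If $|G|=9$, then $C(G)\le\frac32+3<5$. A group of order $12$ either is $A_4$ or has a normal subgroup of order $2$. In the first case $C(G)\le\frac32+4$, and in the second $C(G)\le\frac{19}5+b(2,6)=\frac{19}5+\frac{20}{11}$. Both bounds are less than $5.7<\frac53\sqrt{12}$.
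\end{proof}

\begin{proof}[Proof of Theorem \ref{main} Part (ii)]
We use induction on $|G|$. By Lemma \ref{small} we may assume that $|G|\ge15$, and we must show that the inequality is strict. If $|G|$ is prime, then $C(G)\le2$ and we are done. Otherwise $G$ has a minimal normal subgroup $N$, of order $v$ and index $g>1$. By Proposition \ref{step}, Lemma \ref{num} and induction,
$$C(G)\le C(G/N)+b(v,g)<\tfrac53\sqrt g+\tfrac53(\sqrt v-1)\sqrt g=\tfrac53\sqrt{|G|}.\qedhere$$
\end{proof}

\end{document}
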